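# Decodable Mixed States Outside the Toric Code Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sang, Zou and Hsieh showed that local noise which keeps the toric code in its mixed-state phase also keeps its logical information, and they conjectured the converse. We prove that the converse is false, even for translation-invariant noise. In two dimensions we construct finite-range channels that preserve both logical qubits exactly and whose outputs form an infinite, strictly ordered chain of phases. These states have zero Markov length and tolerate further weak noise. Nevertheless, the best channel of range $s$ on a torus of size $L$ returns them to the toric code with fidelity only $e^{-\Theta(L^2/s^2)}$. We also give two Lindbladians that drive the code out of its phase in finite time with the memory intact. One is two-qubit dephasing on odd two-dimensional tori. The other acts in three dimensions, where the separation holds for all large sizes and survives weak depolarization.

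## I. Introduction

Decoherence can damage a topological code in two senses. It can make the logical information unrecoverable by any decoder. It can also move the state into another mixed-state phase, so that no *local* channel restores it [1, 2]. Whether these failures always occur together determines how much the theory of phases can say about quantum memories.

Sang, Zou and Hsieh [1] proved one implication for the toric code. They showed that a local channel preserving the code space acts unitarily on it, and deduced that the phase boundary cannot lie above the decoding threshold:
$$p_{\rm t.c.}\le p_{\rm coding}.$$
They conjectured that, conversely, local noise which takes the code out of its phase must destroy the logical information. Some homogeneity should be assumed here, since erasing one macroscopic disk is correctable but not locally correctable.

For independent dephasing, the conjecture is supported by the finding that the Markov length diverges only at the threshold [3]. The closest result in the opposite direction that we know is due to Negari *et al.* [4]. They found a critical phase, with divergent Markov length, in which part of a classical logical bit can be read globally but not locally. The quantum memory is already lost in that phase.

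In this work we disprove the conjecture with translation-invariant noise that leaves the entire quantum memory intact. We find infinitely many stable phases between the toric code and the loss of its logical qubits, and we show that $p_{\rm t.c.}<p_{\rm coding}$ occurs under ordinary Lindbladian evolution. The main tool is a local, approximate counterpart of the rigidity theorem of Ref. [1]: a channel that restores the code in one region must preserve anyon charge there. We combine this with an obstruction coming from fusion rules.

Several ingredients have precedents. Partially dephased $\mathbb Z_4$ toric codes were studied in Refs. [5, 6]. Ellison and Cheng [5] obtained such states by randomizing the symmetry defects of a pure state, and our noise is an instance of that construction. Wen *et al.* [7] proposed, without aiming at mathematical proof, that local channels between mixed topological orders correspond to braided functors. Their proposal predicts that the states in our chain are inequivalent. Ogata [8] proved monotonicity of braiding and spin data under finite-depth channels in infinite volume. Our contributions are the separation from decodability, the finite-time transitions, and finite-size bounds for approximate channels whose range may be a constant fraction of $L$.

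Sec. II gives the definitions, and Sec. III proves the obstructions to local recovery. Secs. IV to VII treat three examples. Auxiliary proofs are in the appendices.

## II. Local channels, phases and codes

### A. Phase equivalence and decodability

We work on a periodic cubic lattice of side $L$ in dimension $d=2$ or $3$. Distances are measured in the maximum norm $|\cdot|$ between centers of cells.

**Definition 1.** A channel has *range* $s$ if it can be implemented by adding ancillas in the state $|0\rangle$, applying a unitary $U$, and discarding some degrees of freedom, where $U^\dagger OU$ is supported within distance $s$ of the support of $O$ for every operator $O$.

This includes the local channel transformations of Ref. [1]. Ancillas may have any finite dimension, and ranges add under composition. The local channels we construct are circuits with a bounded number of layers, so they also meet the original definition.

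**Definition 2** [1, 2]. Two families of states are in the *same phase* if channels of range $o(L)$ convert each into the other with fidelity tending to one. Noise is *decodable* if some channel, of any range, inverts it on the code space with error tending to zero.

To discuss stability we use *local stochastic noise* of rate $\delta$. It draws a set $W$ of faulty edges with $\Pr(I\subseteq W)\le\delta^{|I|}$ for every set $I$, and applies an arbitrary channel on $W$.

### B. The toric code and its extensions

Let $M\ge2$ be a power of two. Put a $\mathbb Z_M$ qudit on each oriented edge, with $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=e^{2\pi ij/M}|j\rangle$. Basis states are labeled by 1-chains $c$, and we write $X^c=\prod_eX_e^{c_e}$. Define
$$A_\square=X^{\partial\square},\qquad B_v|c\rangle=e^{2\pi i(\partial c)_v/M}|c\rangle .$$
The *level-$M$ checks* are the commuting operators $B_v$ and $A_\square^{M/2}$. Let $P_M$ project onto their common $+1$ eigenspace. Level 2 is the toric code, whose code space we call $V$. We write $\psi$ both for a code state and for its density matrix.

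Let $J$ embed every qubit in a qudit by $|j\rangle\mapsto|jM/2\rangle$. This appends ancilla qubits as the *low digits*, which record the value modulo $M/2$. It satisfies
$$X^{(M/2)c}J=JX^c. \tag{1}$$

Given a set $S$ of *active* plaquettes, the *twirl* is the channel
$$\mathcal N_{M,S}(\rho)=\mathbb E_\lambda\big[X^{\partial\lambda}J\rho J^\dagger X^{-\partial\lambda}\big], \tag{2}$$
where $\lambda$ is a uniformly random $\mathbb Z_M$-valued 2-chain on $S$. It consists of $J$ followed by commuting one-plaquette channels $\mathcal T_\square$, each applying a random power of $A_\square$. Its range is at most 2.

### C. Charge on a shell

Fix an origin and an integer $r$ with $10\le r\le L/24$. Define a cube and shells by
$$D=\{|x|\le10r\},\qquad \Sigma_{a,b}=\{ar\le|x|\le br\}.$$
At level $N$, the *charge* $Y_a$ is the outcome of measuring $\prod_{|v|\le ar}B_v$ and, if $d=2$, also $\prod_{|\square|<ar}A_\square^{N/2}$. It takes values in
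$$\Gamma_N=\mathbb Z_N\times\mathbb Z_2\quad(d=2),\qquad \Gamma_N=\mathbb Z_N\quad(d=3).$$
Interior factors cancel in both products. Hence, for every character $\chi$ of $\Gamma_N$, the operator $\chi(Y_a)$ is a product of single-edge unitaries within distance 1 of the surface $|x|=ar$.

A state of the qubits is *in sector* $u\in\Gamma_2$ if it satisfies the toric code checks in $\Sigma_{2,6}$ and has $Y_4=u$. Code states are in sector 0. We use two standard facts, proved in App. A. The second describes the information convex set of a shell [9].

**Fact 1.** Consider regions at mutual distance greater than 2, each contained in a cube of side at most $L-4$. A code state restricts to a product state on these regions.

**Fact 2.** Suppose a state satisfies the toric code checks in $\Sigma_{2,6}$. Its restriction to the edges within distance $r+1$ of $|x|=4r$ is $\sum_u\Pr(Y_4=u)\,\tau_u$, where the states $\tau_u$ are fixed.

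## III. Obstructions to local recovery

### A. Anyon charge survives a local recovery

The rigidity theorem of Ref. [1] assumes that the code space is preserved exactly on the whole torus. We assume only that the output checks hold with constant probability in one cube, and we allow the output to be at any level. As in Refs. [1, 5], we pull string operators back through a dilation.

**Theorem 1.** Let $\mathcal C$ be a range-$r$ channel from qubits to $\mathbb Z_N$ qudits, and let $\psi\in V$. Suppose $\mathcal C(\psi)$ satisfies all level-$N$ checks in $D$ with probability at least $1-\epsilon$, where $\epsilon\le1/32$. Then there is an injective map $y:\Gamma_2\to\Gamma_N$ such that every input in sector $u$ produces $Y_4=y(u)$ with probability at least $19/28$.

The idea is to steer the output into different sectors and to count the input sectors needed to do so.

*Proof.* Let $U$ dilate $\mathcal C$, and put $\Phi=\psi\otimes|0\rangle$. We include the projectors of the ancillas onto $|0\rangle$ among the input checks. The subgroup $H=\{w\in\Gamma_N:2w=0\}$ has $|\Gamma_2|$ elements. Fix $w\in H$.

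Take two paths from the origin to $8r\hat x_1$. The $+$ path follows the positive $x_1$ axis. The $-$ path follows the negative axis to $-8r\hat x_1$ and then runs along $|x|=8r$.

Define a string operator $K^\pm$ on each path. It contains $X^{N/2}$ along the path if the first component of $w$ is nonzero. For $d=2$, it contains the oriented $Z$ string on the adjacent dual path if the second component is nonzero.

Both operators shift $Y_4$ by $w$. After adjusting a phase, $(K^-)^\dagger K^+$ is a product of output checks in $D$. The vectors $\Phi^\pm=U^\dagger K^\pm U\Phi$ therefore satisfy
$$\|\Phi^+-\Phi^-\|\le2\sqrt\epsilon .$$

Let $Q$ project onto the input checks in $\Sigma_{2,6}$. Write $Q=Q_\le Q_>$, separating checks centered at $x_1\le0$ from those at $x_1>0$. By locality, $U^\dagger K^+U$ commutes with $Q_\le$, and $U^\dagger K^-U$ commutes with $Q_>$. Thus $Q_\le\Phi^+=\Phi^+$ and $Q_>\Phi^-=\Phi^-$, which gives
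$$\|(1-Q)\Phi^+\|=\|(1-Q_>)(\Phi^+-\Phi^-)\|\le2\sqrt\epsilon .$$

Let $E$ be the pullback by $U$ of the projector onto $Y_4\ne w$. Since $Y_4=0$ whenever the checks in $D$ hold, we have $\|E\Phi^+\|\le\sqrt\epsilon$. Hence
$$\frac{\|EQ\Phi^+\|^2}{\|Q\Phi^+\|^2}\le\frac{9\epsilon}{1-4\epsilon}\le\frac9{28}.$$

The operator $E$ is supported within distance $r+1$ of $|x|=4r$. There, the normalized state $Q\Phi^+$ has its ancillas in $|0\rangle$ and, by Fact 2, its qubits in a mixture of the $\tau_u$. So some sector $u(w)$ produces $Y_4=w$ with probability at least $19/28$.

This probability exceeds $1/2$, so different $w$ require different sectors. The map $w\mapsto u(w)$ is therefore a bijection from $H$ to $\Gamma_2$. We take $y$ to be its inverse. ∎

### B. An obstruction from fusion

Take $M=4$. After the twirl, an $X$ string can be moved freely across active plaquettes, so it is locally invisible. Two such strings make an $X^2$ string, which by Eq. (1) creates an anyon of the original code. A recovered toric code would have to assign a charge to one string and twice that charge to two. But twice any toric code charge is zero, contradicting Theorem 1. We now make this argument precise.

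**Definition 3.** The set $S$ *admits a seam* if there is an integer 2-chain $\lambda$ on $S$ with the following property. Inside $|x|<10r$, the boundary $\partial\lambda$ lies within distance $r$ of the $x_1$ axis and carries unit net flux along it.

**Theorem 2.** Let $2\le N<M$ be powers of two, and suppose $S$ admits a seam. Let $\mathcal R$ be any channel of range at most $r-2$ from $\mathbb Z_M$ qudits to $\mathbb Z_N$ qudits. For every $\psi\in V$, the state $\mathcal R\circ\mathcal N_{M,S}(\psi)$ violates a level-$N$ check in $D$ with probability at least $1/32$.

*Proof.* Suppose this probability is $\epsilon<1/32$, and put $\sigma=\mathcal N_{M,S}(\psi)$. Inside $|x|<10r$, write $\partial\lambda=\gamma_+-\gamma_-$, with $\gamma_+$ supported on $x_1>0$ and $\gamma_-$ on $x_1\le0$. For $\alpha,\beta\in\mathbb Z_M$, define
$$\sigma_{\alpha,\beta}=X^{\alpha\gamma_++\beta\gamma_-}\,\sigma\,X^{-\alpha\gamma_+-\beta\gamma_-}.$$
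The state $\sigma$ is invariant under conjugation by $X^{\partial\lambda}$. Therefore
$$\sigma_{\alpha,\beta}\ \text{ and }\ \sigma_{\alpha+\beta,0}\ \text{ agree on }\ |x|<10r. \tag{3}$$

*Step 1: the output charge is nearly deterministic.* Consider the output checks in $\Sigma_{4,7}$. The pullbacks of those centered at $x_1\le0$ avoid $\gamma_+$. In $\mathcal R(\sigma_{\alpha,0})$, these checks therefore all hold with probability at least $1-\epsilon$. The pullbacks of the remaining checks avoid $\gamma_-$, so the same bound holds for them in $\mathcal R(\sigma_{0,\alpha})$. By Eq. (3), it also holds in $\mathcal R(\sigma_{\alpha,0})$. Consequently $Y_4=Y_7$ with probability at least $1-2\epsilon$.

The state $\mathcal R(\sigma_{\alpha,0})$ is obtained from $\psi$ by a channel of range $r$. The pullbacks of $Y_4$ and $Y_7$ are separated by at least $r-2$, so Fact 1 shows that these outcomes are independent. Two independent variables agree with probability at most the largest probability of any value of the first. Thus there is a value $h(\alpha)\in\Gamma_N$ with
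$$\Pr\big(Y_4=h(\alpha)\big)\ge1-2\epsilon. \tag{4}$$
In particular, $h(0)=0$.

*Step 2: $h$ is additive.* We use the argument which shows that a perfect quantum strategy for a two-player XOR game implies a classical one [10].

Fix a character $\chi$. Split $\chi(Y_4)$ into its factors on $x_1>0$ and on $x_1\le0$. Let $O_+$ and $O_-$ be their pullbacks through the dilation of $\mathcal R$. Then $O_+$ commutes with $X^{\gamma_-}$, and $O_-$ commutes with $X^{\gamma_+}$.

Let $\Omega$ be a purification of $\sigma$ together with the ancillas of $\mathcal R$. Define unit vectors
$$a_\alpha=X^{-\alpha\gamma_+}O_+^\dagger X^{\alpha\gamma_+}\Omega,\qquad b_\beta=X^{-\beta\gamma_-}O_-X^{\beta\gamma_-}\Omega .$$
Eqs. (3) and (4) imply
$$\|b_\beta-\chi(h(\alpha+\beta))\,a_\alpha\|\le2\sqrt{2\epsilon}.$$
Apply this to the four pairs $(\alpha,\beta)$, $(\alpha,0)$, $(0,0)$ and $(0,\beta)$. The triangle inequality gives
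$$\big|\chi\big(h(\alpha+\beta)-h(\alpha)-h(\beta)\big)-1\big|\le8\sqrt{2\epsilon}<2 .$$
Every nonzero element of a finite Abelian 2-group is sent to $-1$ by some character. Since $\chi$ was arbitrary, $h$ is a homomorphism.

*Step 3: an anyon is lost.* Because $N$ divides $M/2$, we have
$$h(M/2)=(M/2)\,h(1)=0=h(0).$$
By Eq. (1), $\sigma_{M/2,0}$ is the twirl of the qubit state $X^{\gamma_+}\psi$. This state lies in a nonzero sector, because $\gamma_+$ has no boundary in $\Sigma_{2,6}$ and carries unit flux through it. Two different input sectors thus produce $Y_4=0$ with probability above $1/2$. This contradicts Theorem 1 for $\mathcal C=\mathcal R\circ\mathcal N_{M,S}$. ∎

### C. From one cube to the whole system

Let $\mathcal N$ have range at most 2, and let $\mathcal R$ have integer range $s$ with $10\le s\le L/48$. Set $r=2s$ and place
$$n=\lfloor L/48s\rfloor^d$$
copies of $D$ on a grid of spacing $24r$. By Fact 1, the output checks in different cubes have independent outcomes.

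Call a cube *obstructed* if it contains a violation with probability at least $1/32$. If $g$ cubes are obstructed, then
$$\operatorname{tr}\big[P_N\,\mathcal R\circ\mathcal N(\psi)\big]\le(31/32)^g. \tag{5}$$

Sometimes the noise is a mixture over random active sets. Suppose each cube is obstructed whenever a certain event occurs, and that these events are independent with probabilities at least $1/2$. Averaging Eq. (5) then gives
$$\operatorname{tr}\big[P_N\,\mathcal R\circ\mathcal N(\psi)\big]\le(63/64)^n. \tag{6}$$

The left side bounds the squared fidelity with any state supported on $P_N$. Both bounds tend to zero for $s=o(L)$ when $g=n$. They also apply after any further local noise, which can be absorbed into $\mathcal R$.

## IV. Overview of examples

All three examples are translation invariant and exactly decodable. They differ as follows.

| Noise | Lattice | Leaves the phase | Memory tolerates further weak noise |
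|---|---|---|---|
| Complete twirl (Sec. V) | 2D, all large $L$ | after one finite-depth channel | yes |
| Pair dephasing (Sec. VI) | 2D, large odd $L$ | at finite time | not claimed |
| Partial twirl (Sec. VII) | 3D, all large $L$ | at finite time | yes |

## V. Twirled toric code

### A. Logical information

Write $\phi_\lambda=X^{\partial\lambda}J\psi$. The following lemma holds in both dimensions and at every level $M\ge2$.

**Lemma 1.**

(a) One channel inverts $\mathcal N_{M,S}$ exactly on $V$, for every $S$.

(b) There is $\delta_0>0$, depending only on $d$, with the following property. For each $\ell\le L/10$ there is a decoder of range $O(\ell)$ such that, after local stochastic noise of rate at most $\delta_0$, it maps $\phi_\lambda$ to a mixture of states $\phi_{\lambda'}$ with weights independent of $\psi$. The probability of a fault set for which this fails is at most $2dL^d2^{-\ell}$.

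*Proof of (a).* We first show that
$$\partial\lambda\equiv\partial\lambda'\ \ (\mathrm{mod}\ M/2)\quad\Longrightarrow\quad\phi_\lambda=\phi_{\lambda'}. \tag{7}$$
Write $\partial(\lambda-\lambda')=(M/2)z$, where $z$ is a cycle modulo 2. A boundary has zero flux modulo $M$ through each coordinate cross-section of the torus. Hence $z$ has even flux through each, and is a boundary modulo 2. Then $X^z\psi=\psi$, and Eq. (1) gives Eq. (7).

To decode, measure the low digits. This reveals $\partial\lambda$ modulo $M/2$ without disturbing $\phi_\lambda$. Choose any consistent $\lambda'$, apply $X^{-\partial\lambda'}$, and discard the low digits. ∎

Part (b) is proved in App. B. Taking $\ell=\lfloor L/10\rfloor$ and then applying (a) recovers the logical state with error $e^{-\Omega(L)}$. Taking $\ell=\lceil(d+1)\log_2L\rceil$ gives a decoder of range $O(\log L)$ and error $O(1/L)$. At level 2, the latter returns $\psi$ itself.

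### B. An infinite chain of phases

Let $d=2$, and let $\rho_M$ be the output of Eq. (2) when every plaquette is active. In particular, $\rho_2=\psi$.

**Theorem 3.** For $M=4,8,16,\dots$, the following hold.

(a) The logical state can be recovered exactly from $\rho_M$. After further local stochastic noise of rate at most $\delta_0$, it can be recovered with error $e^{-\Omega(L)}$, and a channel of range $O(\log L)$ restores $\rho_M$ with error $O(1/L)$.

(b) A constant-range channel maps $\rho_{M/2}$ to $\rho_M$. Conversely, for every level $N<M$ and every channel $\mathcal R$ of range $s$ with $10\le s\le L/48$,
$$\operatorname{tr}\big[P_N\mathcal R(\rho_M)\big]\le(31/32)^{\lfloor L/48s\rfloor^2}. \tag{8}$$
For fixed $M$, the optimal fidelity of converting $\rho_M$ to $\rho_N$ is $e^{-\Theta(L^2/s^2)}$.

(c) Erasure of any square of side at most $L/2$ can be undone exactly, including all logical information, by a channel on the square and a buffer of width 2.

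We thus have a chain of distinct phases,
$$\psi\longrightarrow\rho_4\longrightarrow\rho_8\longrightarrow\rho_{16}\longrightarrow\cdots,$$
in which no arrow can be reversed locally and every state stores both logical qubits.

*Proof.* (a) Apply Lemma 1. To restore $\rho_M$, follow the local decoder by a twirl on all plaquettes, which maps every $\phi_{\lambda'}$ to $\rho_M$.

(b) For the forward channel, embed $\mathbb Z_{M/2}$ into $\mathbb Z_M$ by doubling and twirl every plaquette. The new twirl absorbs the old one.

For the converse, take $\lambda$ to be the sum of the plaquettes in the half $x_2>0$ of $D$. Its boundary inside $D$ is the $x_1$ axis, so every cube admits a seam. Theorem 2 and Eq. (5) give Eq. (8).

For the matching lower bound, divide the plaquettes into blocks of side proportional to $s$. Within a block, the low digits determine $\lambda$ modulo $M/2$ up to one constant. Guess that constant, undo the inferred shifts, and discard the low digits. All guesses are correct with probability $(2/M)^{O(L^2/s^2)}$. In that event Eq. (7) shows that we obtain $\psi$, from which we prepare $\rho_N$.

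(c) See App. B. ∎

By (c), the conditional mutual information vanishes across every buffer of width at least 2 around such a square. The punctured coherent information of Ref. [4] is also maximal. Neither diagnostic detects the obstruction. This is consistent with Ref. [3], whose criterion requires a finite Markov length along the whole noise path.

If the twirl is turned on first and depolarization afterwards, Theorem 3 gives an interval of noise strengths that are decodable but outside the toric code phase.

In two dimensions the twirl must be complete. Suppose plaquettes are independently active with a fixed probability $q<1$. Then zero is the most likely value of $\lambda_\square$ modulo $M/2$. By Hoeffding's inequality, a plurality vote in blocks of area $O(\log L)$ finds all the constants in the proof above with high probability, so the state remains in the toric code phase. The next two examples do not have this limitation.

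## VI. Pair-dephased toric code

This example acts on the two-dimensional code without ancillas. A *hop* is a pair $(e,e')$ of consecutive collinear edges. For each hop independently, apply $X_eX_{e'}$ with probability $p\le1/2$. The resulting channel $\mathcal N_p$ is generated by the Lindbladian
$$\mathcal L(\rho)=\sum_{(e,e')}\big(X_eX_{e'}\rho X_eX_{e'}-\rho\big),\qquad p=\tfrac12(1-e^{-2t}).$$
That errors correlated along straight lines have a protective symmetry was observed in Ref. [11]. We show that this symmetry protects the memory after the phase is gone.

**Theorem 4.** For odd $L$, the channel $\mathcal N_p$ is exactly decodable for every $p$. Its output is in the toric code phase for sufficiently small $p$. For $p>1/4$, Eq. (6) holds with $N=2$ whenever $s_0(p)\le s\le L/48$. Hence
$$0<p_{\rm t.c.}\le\tfrac14<\tfrac12=p_{\rm coding}.$$

*Proof.* Two errors with the same syndrome differ by a cycle containing an even number of edges in each direction. The number of edges of a cycle in direction $i$ equals, modulo 2, $L$ times its winding in that direction. For odd $L$, both windings are even, so the cycle is a stabilizer. The syndrome therefore determines the correction.

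To cover a set $I$ of edges, at least $|I|/2$ of the at most $2|I|$ hops meeting it must occur. The noise is thus local stochastic with rate $4\sqrt p$. For small $p$, Lemma 1(b) at level 2 gives a local recovery.

Now let $p>1/4$. Equivalently, each hop is active with probability $2p$, and each active hop is applied with probability $1/2$. Within $D$, the active hops between vertices with even coordinates form bond percolation on a square lattice, with density $2p>1/2$. At such densities an infinite cluster exists almost surely in the plane [12]. Thus, with probability tending to one as $r$ grows, an active path $\gamma$ in $D$ joins $|x|\le r$ to $|x|\ge8r$.

Condition on an active set containing such a path. The noise then maps $\psi$ and $X^\gamma\psi$ to the same state, although they lie in different sectors. By Theorem 1, the cube is obstructed for every $\mathcal R$ of range $s$. The path events in different cubes are independent, which proves Eq. (6). ∎

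## VII. A stable finite-time separation in three dimensions

Let $d=3$ and $M=4$, so that $J$ adds one ancilla qubit per edge. Starting from $J\psi$, evolve with
$$\mathcal L=\sum_\square(\mathcal T_\square-\mathrm{id})+\kappa\sum_e(\mathcal D_e-\mathrm{id}),$$
where $\mathcal D_e$ completely depolarizes the qudit on $e$.

All terms commute, since they are built from conjugations by Pauli operators. At time $t$, the evolution is therefore a twirl with plaquettes independently active with probability $q=1-e^{-t}$. It is followed by independent depolarization with probability at most $\kappa t$.

**Theorem 5.** The state is in the toric code phase for sufficiently small $t$. For $t>\ln5$, Eq. (6) holds with $N=2$ whenever $s_0(t)\le s\le L/48$. The logical state is recoverable with error $e^{-\Omega(L)}$ whenever $\kappa t\le\delta_0$, and exactly at all times if $\kappa=0$. Hence, for $0<\kappa<\delta_0/\ln5$,
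$$0<t_{\rm t.c.}\le\ln5<\delta_0/\kappa\le t_{\rm coding}.$$

*Proof.* Decodability follows from Lemma 1.

For small $t$, discard the low digits. The resulting noise on the code qubits acts only on depolarized edges and on edges of active plaquettes. Counting as in Theorem 4, it is local stochastic with rate at most $16q^{1/4}+\kappa t$. Lemma 1(b) at level 2 gives a local recovery.

For $t>\ln5$ we construct a seam. Link two unit cubes in $D$ if they share an inactive plaquette. Let $G$ consist of all unit cubes in $D$ below $x_3=0$, together with those joined to them by chains of links. If $G$ extends above $x_3=r$, a self-avoiding chain of $r$ links starts in the layer just below $x_3=0$. This has probability at most
$$(20r)^2\cdot6\cdot5^{r-1}(1-q)^r,$$
which tends to zero because $1-q<1/5$.

Suppose $G$ does not extend above $x_3=r$. Let $\lambda$ be the part of the oriented boundary $\partial G$ formed by plaquettes interior to $D$ and centered at $x_2>0$. These plaquettes are active, by the definition of $G$, and they lie in $0\le x_3\le r$.

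Since $\partial\partial G=0$, the part of $\partial\lambda$ interior to $D$ lies in the plane $x_2=0$. Up to orientation, it is the interface of the slice of $G$ in the layer $0<x_2<1$. That slice contains everything below $x_3=0$ and nothing above $x_3=r$. Its interface therefore carries unit net flux in the $x_1$ direction, for a suitable sign of $\lambda$. This is a seam.

Absorb the depolarization into $\mathcal R$. Theorem 2 shows that each cube with such a seam is obstructed. These events are independent for different cubes and have probability at least $1/2$ for large $r$, so Eq. (6) follows. ∎

## VIII. Discussion and outlook

The inequality $p_{\rm t.c.}\le p_{\rm coding}$ can be strict, and a perfect memory can pass through infinitely many phases. Our examples show two mechanisms. Under pair dephasing, local anyon charge becomes unreadable while a global symmetry protects the logical qubits. Under the twirl, the charge remains readable, but it becomes a multiple of a finer charge, and no local channel can undo this extension.

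Several questions remain.

- We have not found a two-dimensional Lindbladian that separates the transitions at finite time, for all large sizes, and in a way that tolerates weak depolarization. Theorem 5 achieves all three in three dimensions.
- Our examples use correlated noise. They do not contradict the coincidence of the transitions for independent single-qubit dephasing [3].
- Theorems 1 and 2 give two necessary conditions for remaining in the phase. It would be useful to know for which noise models readable charge and the absence of a fusion obstruction are also sufficient.

## Appendix A: Short proofs

**Fact 1.** By linearity it suffices to consider Pauli operators $O_i$ on the respective regions. No check touches two regions. If some $O_i$ anticommutes with a check, then so does $\prod_iO_i$, and both $\langle\prod_iO_i\rangle$ and $\prod_i\langle O_i\rangle$ vanish. Otherwise each $O_i$ commutes with all checks and lies in a contractible cube. It is then a stabilizer up to a phase, and the expectation again factorizes.

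**Fact 2.** Let $O$ be a Pauli operator on the stated edges. If it anticommutes with a check, that check lies in $\Sigma_{2,6}$, and $\langle O\rangle=0$. Otherwise its $X$ part is a cycle and its $Z$ part is a cocycle.

The first homology of the shell is generated by the encircling loop for $d=2$, and is trivial for $d=3$. The $X$ part is thus a product of plaquette checks in the shell and, for $d=2$, possibly the loop in $Y_4$. The $Z$ part is a product of $B_v$ over a set of vertices inside $|x|\le6r$ that contains either all or none of the hole.

Hence $O$ is a fixed phase times a product of checks in $\Sigma_{2,6}$ times some $\chi(Y_4)$. Its expectation is a fixed linear function of the distribution of $Y_4$, as claimed.

## Appendix B: Local decoding

**Residual errors.** Suppose a Pauli operator $X^xZ^z$ commutes with all level-$M$ checks and lies in a contractible cube. Then $x$ is a cycle, so $x=\partial\mu$ for some $\mu$ in that cube. Also, $z$ is a cocycle modulo 2, so $Z^z$ is a product of operators $B_v$ and even powers of single-edge $Z$ operators. Those even powers depend only on the low digits, which are definite in $\phi_\lambda$. Therefore
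$$X^xZ^z\phi_\lambda=(\text{phase independent of }\psi)\,\phi_{\lambda+\mu}. \tag{B1}$$

**Proof of Lemma 1(b).** We adapt the cluster argument of Refs. [13, 14]. Call two edges adjacent if they share a check, and let $\Delta$ bound the degree of this graph. Give each nontrivial single-edge Pauli operator a cost slightly above 1. Choose the perturbations generic and with total less than 1, so that minimum-cost solutions are unique.

The decoder measures all checks and divides the edges into boxes of side between $\ell$ and $2\ell$. It enlarges each box by $\ell+2$ to form a window. In that window it finds the minimum-cost Pauli operator reproducing the outcomes of all checks contained in the window. It applies the inverse of this operator on the box only. Finally, it measures the low digits. These operations have range $O(\ell)$.

Call a fault set $W$ *bad* if some connected set $K$ has $|K|\ge\ell$ and $|W\cap K|\ge|K|/3$. At most $(3\Delta)^m$ connected sets of size $m$ contain a given edge. For $\delta\le\delta_0=(12\Delta)^{-3}$, this gives
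$$\Pr(W\text{ is bad})\le dL^d\sum_{m\ge\ell}(6\Delta\,\delta^{1/3})^m\le2dL^d2^{-\ell}.$$

Suppose $W$ is not bad, and first take a Pauli error $E$ on $W$. Let $E'$ be the global minimum-cost solution, and $E''$ the solution in one window. Consider a connected component $K$ of $W\cup\operatorname{supp}E'\cup\operatorname{supp}E''$.

Each check meets at most one component. Replacing either solution on $K$ by the true error, restricted to the window where necessary, therefore preserves its constraints. By minimality, each solution occupies at most $|W\cap K|$ edges of $K$. Thus $|W\cap K|\ge|K|/3$, and so $|K|<\ell$.

If $K$ meets the box, every check touching $K$ lies in the window. The restrictions of $E'$ and $E''$ to $K$ can then be exchanged, and uniqueness makes them equal. The decoder consequently applies $E'^{-1}$ overall. The residual $E'^{-1}E$ is a product of small components, each commuting with all checks, so Eq. (B1) applies to each.

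For an arbitrary channel on $W$, expand its Kraus operators in Pauli operators. Each syndrome branch then yields a linear combination of states $\phi_{\lambda+\mu}$, with coefficients independent of $\psi$. By Eq. (7), measuring the low digits leaves a multiple of a single such state. ∎

**Proof of Theorem 3(c).** Replace the erased square by any state and measure the checks touching it. Apply a Pauli operator in the square that restores these checks, and measure the low digits there. By Eqs. (B1) and (7), each branch maps $\phi_\lambda$ to a $\psi$-independent multiple of $\phi_{\lambda+\mu}$, with $\mu$ supported in the square. Twirling the plaquettes of the square removes the dependence on $\mu$. Averaging over $\lambda$ then returns $\rho_M$. Since the coefficients do not depend on $\psi$, entanglement with a reference system is also restored. ∎
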